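\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\title[Uncountably many real forms from the sphere]{A modification of the affine sphere with uncountably many real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine surfaces, rational surfaces, real forms.}

\begin{document}

\begin{abstract}
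We give an elementary proof, by means of a new family of surfaces, of Bot's theorem that a smooth complex rational affine surface can have uncountably many nonisomorphic real forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex variety may have infinitely many nonisomorphic real forms. The first projective example is due to Lesieutre~\cite{Les}. Projective surfaces with this property were then found by Dinh and Oguiso~\cite{DO}, and rational ones by Dinh, Oguiso and Yu~\cite{DOY}. For a projective variety, however, the real forms are at most countable~\cite{Lab}.

Rational affine varieties of dimension at least four with infinitely many real forms were given by Dubouloz, Freudenburg and Moser-Jauslin~\cite{DFM}. Bot~\cite{Bot} showed that an affine surface can have uncountably many. The aim of this note is a simpler proof of her theorem.

\begin{theorem}[{\cite[Theorem~1.1]{Bot}}]\label{thm: main}
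There is a flat morphism of real affine varieties $p\colon \mathcal{X}\to\A^1_{\R}\smallsetminus\{0,1\}$ such that:
\begin{enumerate}
\item\label{item: complex} The closed fibres of the complexification $p_{\C}$ are smooth rational affine surfaces, all isomorphic to one another.
\item\label{item: diffeo} The fibres $p^{-1}(\alpha)$ with $\alpha\in\R\smallsetminus\{0,1\}$ are smooth affine surfaces, rational over $\R$, all birationally diffeomorphic to one another.
\item\label{item: real} For $\alpha,\beta\in\R\smallsetminus\{0,1\}$, one has $p^{-1}(\alpha)\cong p^{-1}(\beta)$ over $\R$ exactly when $\alpha=\beta$ or $\alpha\beta=1$.
\end{enumerate}
\end{theorem}

We know of no proof other than Bot's. Bot and Dubouloz~\cite{BoD} later obtained families of real forms with arbitrarily many parameters, but their surfaces contain complete curves and so are not affine. The simpler affine surfaces $xy=f(z)$ have only finitely many real forms, by Blanc, Bot and Poloni~\cite{BBP}.

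The surfaces of~\cite{Bot} belong to a class studied by Blanc and Dubouloz~\cite{BlD}. They arise from the affine plane by blowing up five points on two conjugate lines and removing these lines. The proof identifies them with two blow-up models using Zariski's main theorem, lists the negative curves on a completion, and analyses the base points of birational maps between completions.

We use different surfaces, for which none of these steps is needed: we replace the plane by the sphere $xy=z(1-z)$, where $y$ is the conjugate of $x$. Explicitly, the fibre over $\alpha$ is obtained by adjoining to the coordinate ring of the sphere the two conjugate functions
\[
\frac{x^2\big((x-a)^2-1\big)}{z},\qquad \frac{y^2\big((y-a)^2-1\big)}{z},\qquad\text{where } a=\frac{\alpha+1}{\alpha-1}.
\]
The gain is that the sphere has no real point at infinity. A comparison of pole orders then shows that every real isomorphism between two fibres comes from an isometry of the sphere, and such an isometry preserves $|a|$. Over $\C$, the parameter can be moved by the flow of an explicit vector field. The real loci of our fibres are projective planes, whereas those in~\cite{Bot} are open M\"obius bands.

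Two ideas are taken from~\cite{Bot}: the configuration of five points on two conjugate lines, and the construction of complex isomorphisms by alternating a shear with the exchange of the lines. That the absence of rational points at infinity can force automorphisms to be linear is known for many affine quadrics, see Totaro~\cite{Tot}. Our contribution is a family in which these ideas work together, so that the whole proof becomes a short calculation with functions. No result of the cited papers is used.

Section~\ref{sec: preliminaries} fixes the notation and Section~\ref{sec: family} constructs the flat morphism $p$. Statements~\ref{item: complex}, \ref{item: diffeo} and~\ref{item: real} are proved in Sections~\ref{sec: complex}, \ref{sec: diffeo} and~\ref{sec: real}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Real structures}
A \emph{real structure} on a complex affine variety $\Spec A$ is given by a \emph{conjugation} on $A$, that is, a $\C$-antilinear ring involution $f\mapsto\overline f$. The fixed ring $A_0$ satisfies $A=A_0\oplus iA_0$, and it is generated over $\R$ by the real and imaginary parts of generators of $A$. Thus $\Spec A_0$ is a \emph{real form} of $\Spec A$: a real variety with complexification $\Spec A$. Morphisms between such real varieties correspond to complex morphisms which commute with the conjugations; we call these \emph{real}.

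Two smooth real varieties are \emph{birationally diffeomorphic} if some real birational map between them is defined at all real points and induces a diffeomorphism of the real loci. This holds in particular if they have isomorphic Zariski open subsets containing all their real points.

\subsection{A conic without real points}
On $\PP^2_{\C}$, consider the real structure $[r:s:w]\mapsto[\overline s:\overline r:\overline w]$ and the invariant smooth conic $\Gamma=\{q=0\}$, where $q=rs+w^2$. Set $U=\PP^2_{\C}\smallsetminus\Gamma$. The substitution $r=r_1+ir_2$, $s=r_1-ir_2$ turns the real structure into the standard one and $q$ into $r_1^2+r_2^2+w^2$. So $U$ defines an open subset of $\PP^2_{\R}$ containing every real point.

The functions $x=rw/q$, $y=sw/q$ and $z=w^2/q$ on $U$ satisfy
\[
\overline x=y,\qquad \overline z=z,\qquad xy=z(1-z).
\]
As $r/w=x/z$ and $s/w=(1-z)/x$, the function field of $U$ is $K=\C(x,z)$. The regular functions on $U$ are the quotients $F/q^n$ with $F$ homogeneous of degree $2n$. Dividing the six quadratic monomials by $q$ gives
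\begin{equation}\label{eq: six}
x,\quad y,\quad z,\quad 1-z,\quad x^2/z,\quad y^2/z.
\end{equation}
These functions therefore generate the algebra $B=\mathcal O(U)$, and they span the space of elements of $B$ with at most a simple pole along $\Gamma$.

Let $\Sigma\subset\A^3_{\C}$ be the quadric $xy=z(1-z)$, where $\A^3_{\C}$ has the real structure $(x,y,z)\mapsto(\overline y,\overline x,\overline z)$. The real locus of $\Sigma$ is the round sphere $|x|^2+(z-\frac12)^2=\frac14$ in the Euclidean space $\C\times\R$.

\section{The family}\label{sec: family}

\subsection{Construction of the surfaces}
Let $\Lambda$ be an integral $\C$-algebra; it will be either $\C$ or the coordinate ring of the base. Given $a,b\in\Lambda$ such that $a^2-1$ and $b^2-1$ are units, set
\[
P=(x-a)^2-1,\qquad Q=(y-b)^2-1,\qquad u=\frac{x^2P}{z},\qquad v=\frac{y^2Q}{z},
\]
and consider the subalgebra
\[
A_{a,b}=\Lambda[x,y,z,u,v]\subseteq B_\Lambda=\Lambda\otimes_{\C}B .
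\]
It is described by three charts.

\begin{lemma}\label{lemma: charts}
The elements $x$, $y$, $PQ$ generate the unit ideal of $A=A_{a,b}$, and
\begin{align*}
A[1/x]&\cong\Lambda[x^{\pm1},z,T]/(zT-x^2P),\\
A[1/y]&\cong\Lambda[y^{\pm1},z,T]/(zT-y^2Q),\\
A[1/(PQ)]&=B_\Lambda[1/(PQ)],
\end{align*}
where $T$ corresponds to $u$ in the first line and to $v$ in the second.
\end{lemma}
\begin{proof}
Modulo $x$ and $y$, the product $PQ$ is the unit $(a^2-1)(b^2-1)$. Since $y=z(1-z)/x$ and $v=y(1-z)Q/x$, the ring $\Lambda[x^{\pm1},z,T]/(zT-x^2P)$ surjects onto $A[1/x]$. This map is injective, because $z$ is not a zero divisor in the source, and inverting $z$ gives $\Lambda[x^{\pm1},z^{\pm1}]$ on both sides. The second chart is symmetric to the first. The third follows from $x^2/z=u/P$ and $y^2/z=v/Q$, as the functions~\eqref{eq: six} generate $B$.
\end{proof}

For $\Lambda=\C$ and $a,b\in\C\smallsetminus\{\pm1\}$, write $S_{a,b}=\Spec A_{a,b}$ and $S_a=S_{a,a}$. When $a$ is real, the conjugation of $B$ exchanges the generators $u$ and $v$ of $A_{a,a}$, and so gives a real structure on $S_a$.

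\begin{lemma}\label{lemma: image}
The affine surface $S_{a,b}$ is smooth and rational. The image of the morphism $\pi=(x,y,z)\colon S_{a,b}\to\Sigma$ is the union of $\Sigma\smallsetminus\{z=0\}$ and the set of five points
\[
E_{a,b}=\{(0,0,0),\ (a\pm1,0,0),\ (0,b\pm1,0)\}.
\]
\end{lemma}
\begin{proof}
The function field of $S_{a,b}$ is $K$. The first two charts are smooth because $P$ and $Q$ have simple roots, and the third is open in $U$.

Over $z\neq0$, the morphism $\pi$ is an isomorphism. At a point of $S_{a,b}$ with $z=0$ we have $xy=x^2P=y^2Q=0$, so its image lies in $E_{a,b}$. The points $(a\pm1,0,0)$ are attained in the first chart, the points $(0,b\pm1,0)$ in the second, and the origin at the point $[1:1:0]$ of the third.
\end{proof}

\subsection{Construction of the morphism}
Now take
\[
\Lambda=\C[t^{\pm1},(t-1)^{-1}],\qquad a(t)=\frac{t+1}{t-1}.
\]
As $a(t)^2-1=4t/(t-1)^2$ is a unit, we can form $\mathcal A=A_{a(t),a(t)}$. Extend the conjugation of $B$ to $B_\Lambda$ by $\overline t=t$. It preserves $\mathcal A$.

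\begin{definition}
Let $\mathcal X$ be the spectrum of the fixed ring $\mathcal A_0$, and let $p\colon\mathcal X\to\A^1_{\R}\smallsetminus\{0,1\}$ be the morphism given by $t$.
\end{definition}

\begin{lemma}\label{lemma: fibres}
The scheme $\mathcal X$ is a real affine variety and $p$ is flat. For $\alpha\in\C\smallsetminus\{0,1\}$, there is an isomorphism $p_{\C}^{-1}(\alpha)\cong S_{a(\alpha)}$, which is real when $\alpha$ is real.
\end{lemma}
\begin{proof}
The ring $\mathcal A_0$ is a finitely generated domain. It is torsion-free, hence flat, over the principal ideal domain $\R[t^{\pm1},(t-1)^{-1}]$. Setting $t=\alpha$ gives a surjection $\mathcal A/(t-\alpha)\to A_{a(\alpha),a(\alpha)}$, which commutes with conjugation when $\alpha$ is real. By Lemma~\ref{lemma: charts}, applied over $\Lambda$ and over $\C$, it is an isomorphism on each of the three charts, and thus an isomorphism.
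\end{proof}

\section{The complex fibres are all isomorphic}\label{sec: complex}

Over $\C$, the two parameters can be changed one at a time.

\begin{proposition}\label{prop: complex}
The surfaces $S_{a,b}$ with $a,b\in\C\smallsetminus\{\pm1\}$ are all isomorphic.
\end{proposition}
\begin{proof}
Exchanging $r$ and $s$ gives $S_{a,b}\cong S_{b,a}$. So it suffices to fix $a$ and show that $S_{a,b}\cong S_{a,b'}$ for all $b,b'\neq\pm1$.

Replace $b$ by an indeterminate $\tau$ in the definitions of $Q$ and $v$, and let $R=\C[\tau,x,y,z,u,v]\subset K[\tau]$. Setting $\tau=b$ maps $R$ onto $A_{a,b}$. The identities
\[
z=\frac{x^2P}{u},\qquad y=\frac{xP\,(1-z)}{u},\qquad \frac{y^2}{z}=\frac{P\,(1-z)^2}{u}
\]
show that $K=\C(x,u)$ and $R\subseteq\C[x,u^{\pm1},\tau]$. In the coordinates $x,u,\tau$, consider the derivation
\[
D=u\frac{\partial}{\partial x}+c\frac{\partial}{\partial\tau},\qquad\text{where } c=P(0)=a^2-1\neq0 .
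\]
We claim that $D(R)\subseteq R$. We have $Dx=u$, $Du=0$, $D\tau=c$, and the three identities give
\begin{align*}
Dz&=x(2P+xP'),\\
Dy&=(1-z)(P+xP')-z(2P+xP'),\\
D(y^2/z)&=(1-z)^2P'-2y(2P+xP').
\end{align*}
All of these lie in $R$. Moreover, $Dy-c$ is a polynomial in $x,z$ without constant term. Its product with $y^2/z$ therefore lies in $R$, because $x\cdot y^2/z=y(1-z)$ and $z\cdot y^2/z=y^2$. Hence
\[
Dv=Q\,D(y^2/z)+2(y-\tau)(Dy-c)\,y^2/z\in R,
\]
which proves the claim.

Put $\lambda=(b'-b)/c$, and let $\theta$ be the automorphism of $K$ which sends $x$ to $x+\lambda u$ and fixes $u$. For $f=f(x,u,\tau)\in R$, Taylor's formula is a finite sum
\[
f(x+\lambda u,\,u,\,\tau+\lambda c)=\sum_{n\geq0}\frac{\lambda^n}{n!}D^nf,
\]
which lies in $R$. Setting $\tau=b$ gives $\theta(A_{a,b'})\subseteq A_{a,b}$. Exchanging $b$ and $b'$ replaces $\theta$ by its inverse, so equality holds.
\end{proof}

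Together with Lemmas~\ref{lemma: image} and~\ref{lemma: fibres}, this gives Theorem~\ref{thm: main}~\ref{item: complex}.

\section{Birational diffeomorphisms with the projective plane}\label{sec: diffeo}

\begin{proposition}\label{prop: diffeo}
For $a\in\R\smallsetminus\{\pm1\}$, the inclusion $A_{a,a}\subseteq B$ defines a real open embedding $U\hookrightarrow S_a$ whose image contains every real point. In particular, the real surfaces $S_a$ are rational over $\R$, and they are birationally diffeomorphic to $\PP^2_{\R}$ and to one another.
\end{proposition}
\begin{proof}
The inclusion commutes with conjugation, and it becomes an equality after inverting either $z$ or $PQ$. So $U\to S_a$ is an isomorphism over the open set $\{z\neq0\}\cup\{PQ\neq0\}$. It remains to see that this set contains the image of $U$ and all real points of $S_a$. On $U$, the equation $z=0$ implies $w=0$, hence $x=y=0$. At a real point of $S_a$ it also implies $x=y=0$, since $|x|^2=|y|^2=z(1-z)$. In both cases $PQ=(a^2-1)^2\neq0$.
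\end{proof}

By Lemmas~\ref{lemma: image} and~\ref{lemma: fibres}, Theorem~\ref{thm: main}~\ref{item: diffeo} follows.

\section{Distinguishing the real forms}\label{sec: real}

The key fact is that every real birational morphism $U\to\Sigma$ is given by quadratic forms. For $f\in K^*$, let $\deg f$ be the order of the pole of $f$ along $\Gamma$, counted negatively for a zero. Then $\deg z=1$, and $\deg\overline f=\deg f$ because $\Gamma$ is invariant under the real structure.

\begin{lemma}\label{lemma: degree}
Let $X,Z\in B$ satisfy $\overline Z=Z$, $X\overline X=Z(1-Z)$ and $\C(X,Z)=K$. Then $\deg X=\deg Z=1$.
\end{lemma}
\begin{proof}
The function $Z$ is nonconstant and regular outside $\Gamma$, so $d=\deg Z\geq1$. From $X\overline X=Z(1-Z)$ we get $\deg X=d$. Thus $X/Z$ restricts to a rational function $\xi$ on $\Gamma$. Restricting the identity $(X/Z)\overline{(X/Z)}=1/Z-1$ to $\Gamma$ gives
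\[
\xi\overline\xi=-1 .
\]
No complex number satisfies this equation, so $\xi$ is not constant.

Let $F$ be a nonzero polynomial in two variables, of total degree $n$ and with top homogeneous part $F_n$. Then $F(X,Z)/Z^n$ restricts to $F_n(\xi,1)\neq0$ on $\Gamma$, so $\deg F(X,Z)=nd$. Since $K=\C(X,Z)$, the degree of every element of $K^*$ is a multiple of $d$. As $\deg z=1$, we obtain $d=1$.
\end{proof}

\begin{proposition}\label{prop: real}
For $a,b\in\R\smallsetminus\{\pm1\}$, there is a real isomorphism $S_a\to S_b$ if and only if $b=\pm a$.
\end{proposition}
\begin{proof}
The real automorphism $w\mapsto-w$ of $U$ sends $(x,y,z)$ to $(-x,-y,z)$, and so identifies $A_{a,a}$ with $A_{-a,-a}$.

Conversely, let $\varphi\colon S_a\to S_b$ be a real isomorphism. Lemma~\ref{lemma: degree} applies to $X=\varphi^*x$ and $Z=\varphi^*z$, and we have $\varphi^*y=\overline X$. So each of these three functions is a linear combination of the functions~\eqref{eq: six}, that is, of the form
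\[
\ell(x,y,z)+\frac{\mu x^2+\nu y^2}{z}
\]
with $\ell$ affine linear and $\mu,\nu\in\C$. As this function is regular on $S_a$, the numerator $\mu x^2+\nu y^2$ vanishes wherever $z$ does. By Lemma~\ref{lemma: image}, it vanishes at $(a+1,0,0)$ and $(0,a+1,0)$, so $\mu=\nu=0$.

Hence $\pi\circ\varphi=g\circ\pi$ for a real affine linear map $g$ of $\A^3_{\C}$. The same holds for $\varphi^{-1}$, and $\Sigma$ lies in no plane, so $g$ is invertible and preserves $\Sigma$. On the real points $\C\times\R$, it is an affine bijection preserving a round sphere, and thus an isometry.

The map $g$ sends $\pi(S_a)$ onto $\pi(S_b)$. By Lemma~\ref{lemma: image}, the complements of these sets in $\Sigma$ have the same closure, the pair of lines $\{z=xy=0\}$. So $g$ preserves this pair of lines and sends $E_{a,a}$ onto $E_{b,b}$. Being real, it acts on the plane $z=0$ by
\[
(x,y)\mapsto(\lambda x,\overline\lambda y)\qquad\text{or}\qquad(x,y)\mapsto(\lambda y,\overline\lambda x),
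\]
and $|\lambda|=1$ because $g$ is an isometry on real points. It therefore preserves the function $|x|+|y|$ on this plane. The maximum of this function is $|a|+1$ on $E_{a,a}$ and $|b|+1$ on $E_{b,b}$, so $|a|=|b|$.
\end{proof}

The function $a(\alpha)=(\alpha+1)/(\alpha-1)$ is injective and satisfies $a(1/\alpha)=-a(\alpha)$. Thus $a(\beta)=\pm a(\alpha)$ exactly when $\alpha=\beta$ or $\alpha\beta=1$. With Lemma~\ref{lemma: fibres} and Proposition~\ref{prop: real}, this gives Theorem~\ref{thm: main}~\ref{item: real} and completes the proof of the theorem.

\begin{thebibliography}{DFM18}

\bibitem[BBP23]{BBP}
J.~Blanc, A.~Bot and P.-M.~Poloni, \emph{Real forms of some Gizatullin surfaces and Koras--Russell threefolds}, Publ. Mat. \textbf{67} (2023), 851--890.

\bibitem[BlD13]{BlD}
J.~Blanc and A.~Dubouloz, \emph{Affine surfaces with a huge group of automorphisms}, arXiv:1302.3813.

\bibitem[Bot21]{Bot}
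A.~Bot, \emph{A smooth complex rational affine surface with uncountably many real forms}, arXiv:2105.08044.

\bibitem[BoD22]{BoD}
A.~Bot and A.~Dubouloz, \emph{Relative forms of real algebraic varieties and examples of quasi-projective surfaces with algebraic moduli of real forms}, arXiv:2206.01713.

\bibitem[DO19]{DO}
T.-C.~Dinh and K.~Oguiso, \emph{A surface with discrete and non-finitely generated automorphism group}, Duke Math. J. \textbf{168} (2019), 941--966.

\bibitem[DOY23]{DOY}
T.-C.~Dinh, K.~Oguiso and X.~Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. \textbf{794} (2023), 267--280.

\bibitem[DFM18]{DFM}
A.~Dubouloz, G.~Freudenburg and L.~Moser-Jauslin, \emph{Algebraic vector bundles on the $2$-sphere and smooth rational varieties with infinitely many real forms}, arXiv:1807.05885.

\bibitem[Lab23]{Lab}
T.~L.~Labinet, \emph{Projective varieties have countably many real forms}, C. R. Math. \textbf{361} (2023), 863--867.

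\bibitem[Les18]{Les}
J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018), 189--211.

\bibitem[Tot06]{Tot}
B.~Totaro, \emph{The automorphism group of an affine quadric}, arXiv:math/0608094.

\end{thebibliography}

\end{document}
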